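\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}
\title{Cycle lengths modulo $k$ in graphs of large circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connectivity $k+1$ forces cycles of all even lengths modulo $k$, and connectivity $k$ does not. We show that far less is needed in a graph with a long cycle. For every $k\geq3$,
\begin{itemize}
\item[(1)] every $(2+o(1))\log_2\log_2k$-connected graph of sufficiently large circumference contains cycles of all even lengths modulo $k$;
\item[(2)] connectivity $22$ is enough in (1) if subdivisions of a fixed $K_{3,m}$ are excluded.
\end{itemize}
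Minimum degree cannot replace connectivity here: for $k\geq600$ there are $2$-connected graphs with minimum degree at least $\lfloor k/100\rfloor$, arbitrarily long cycles, and no cycle of length divisible by $k$.
\end{abstract}

\section{Introduction}

Which graphs contain a cycle of prescribed length modulo $k$? This question goes back to Burr and Erd\H{o}s, whose conjecture that large average degree forces every even residue was proved by Bollob\'as~\cite{Bol77}.

Call a graph \emph{$k$-full} if it contains a cycle of length $\ell$ modulo $k$ for every even integer $\ell$. For odd $k$ this means that every residue occurs. For even $k$, bipartite graphs show that odd residues cannot be required. The \emph{circumference} of a graph is the length of its longest cycle. The following theorem was conjectured by Thomassen~\cite{T83} in 1983.

\begin{theorem}[Gao, Huo, Liu and Ma \cite{GHLM}]\label{thm:GHLM}
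For $k\geq3$, every graph with minimum degree at least $k+1$ is $k$-full.
\end{theorem}

The graph $K_{k+1}$ is $k$-connected and not $k$-full, so the bound is sharp for both degree and connectivity. Recent work lowers it by excluding the extremal examples.

\begin{theorem}[Bai, Grzesik, Li and Prorok \cite{BGLP}]\label{thm:BGLP}
Let $k\geq4$ and let $G$ be a $2$-connected graph on $n$ vertices. Then $G$ is $k$-full in each of the following cases:
\begin{itemize}
\item[(1)] $\delta(G)\geq k$, and $G$ is neither $K_{k+1}$ nor $K_{k,n-k}$;
\item[(2)] $k$ is even, $\delta(G)\geq k-1$ and $n\geq k+2$.
\end{itemize}
\end{theorem}

Luo, Ma and Zhao~\cite{LMZ} obtained a related result for minimum degree $k\geq6$ without the connectivity assumption, which gives Dean's conjecture in that range. The $2$-connected exceptions in Theorem~\ref{thm:BGLP} miss a residue for a simple reason: all their cycles are short. The same holds for $K_{d,n}$ with $d<k/2$, so large order alone does not remove the linear dependence on $k$. We ask how much connectivity is needed once this obstruction is excluded.

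Conditions independent of $k$ are known for some special classes. Thomassen~\cite{T83g} showed that minimum degree $3$ suffices when the girth is large. The result closest to ours concerns cubic graphs, where large order forces a long cycle.

\begin{theorem}[Lyngsie and Merker \cite{LM21}]\label{thm:LM}
For odd $k$, every sufficiently large $3$-connected cubic graph is $k$-full.
\end{theorem}

Our main result puts no restriction on girth or maximum degree. Given $k\geq3$, let $s=\lceil\log_2\log_2k\rceil$, let $u$ be the least positive integer with $(5/4)^u>96(s+u)$, and set
\[
\kappa(k)=2s+4u+26=2\log_2\log_2k+O(\log\log\log k)\qquad(k\to\infty).
\]

\begin{theorem}\label{thm:main}
For every $k\geq3$ there is an integer $L$ such that every $\kappa(k)$-connected graph of circumference at least $L$ is $k$-full.
\end{theorem}

Thus, for every connectivity from $k$ down to about $2\log_2\log_2k$, the graphs that miss an even residue have bounded circumference. The value of $L$ comes from Ramsey-type arguments, and we do not estimate it.

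Only one configuration in the proof requires a connectivity that grows with $k$. Excluding it gives an absolute bound.

\begin{theorem}\label{thm:K3m}
For all $k\geq3$ and $m\geq1$ there is an integer $L$ such that every $22$-connected graph of circumference at least $L$ is $k$-full or contains a subdivision of $K_{3,m}$.
\end{theorem}

For $2$-connected graphs, in contrast, a long cycle does not change the order of magnitude of the degree bound in Theorem~\ref{thm:GHLM}.

\begin{theorem}\label{thm:example}
For every $k\geq600$ there are $2$-connected graphs of minimum degree at least $\lfloor k/100\rfloor$ and arbitrarily large circumference in which no cycle has length divisible by $k$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has two parts. We first show that a counterexample contains many combs. In a comb, many vertices $p_i$ of a path send teeth, of unknown lengths $a_i$, to a bounded set of vertices. The tooth at $p_i$ can be approached from either side, which gives lengths $a_i+i$ and $a_i-i$ up to additive constants. Their difference does not involve $a_i$. Ruzsa's triangle inequality then shows that one of the two directions raises the density of the residues found so far roughly to its square root. Such a step costs one unit of connectivity. The same iteration appears in Ruzsa's work on sums and differences~\cite{Ruz}.

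We do not know whether the connectivity has to grow with $k$. Haight~\cite{Hai} found, for each $j$, a subset of a cyclic group whose difference set is the whole group and whose $j$-fold sumset is not. This suggests that a constant bound requires more information about the teeth than we use. We nevertheless propose the following, which would be best possible by Theorem~\ref{thm:example}.

\begin{conjecture}
For every $k\geq3$, every $3$-connected graph of sufficiently large circumference is $k$-full.
\end{conjecture}

Section~\ref{sec:pre} collects notation and tools. Combs are found in Section~\ref{sec:combs} and used in Section~\ref{sec:even} to prove Theorems~\ref{thm:main} and~\ref{thm:K3m}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

\section{Notations and preliminaries}\label{sec:pre}

Graphs are finite and simple, and $k\geq3$ is fixed. The length of a path or cycle $P$ is denoted by $|P|$, and $P[x,y]$ is the subpath of a path $P$ between $x$ and $y$. An \emph{$(X,X')$-path} goes from $X$ to $X'$ and has no internal vertex in $X\cup X'$. An \emph{$A$-path} has two distinct ends in $A$ and no internal vertex in $A$. A nonempty vertex set $D$ is \emph{connected} if $G[D]$ is, and $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$.

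We need only the following case of a theorem on admissible paths.

\begin{theorem}[Chiba, Ota and Yamashita \cite{COY}]\label{thm:COY}
Let $D$ be a $2$-connected graph on at least four vertices with at most one vertex of degree $2$. Then any two vertices of $D$ are joined by two paths whose lengths differ by $1$ or $2$.
\end{theorem}

For walls we follow \cite{GHKKO}. Let $c,r\geq3$. Take the graph on $\{1,\dots,2c\}\times\{1,\dots,r\}$ with all edges $(i,j)(i+1,j)$ and with the edges $(i,j)(i,j+1)$ for odd $i+j$, and delete its two vertices of degree $1$. Its $j$-th \emph{row} is induced by the vertices with second coordinate $j$, and its $i$-th \emph{column} by those with first coordinate $2i-1$ or $2i$. A subdivision $W$ of this graph is a \emph{wall} of \emph{order} $\min\{c,r\}$. The original vertices are its \emph{nails}, and the subdivided edges are its \emph{segments}. We write $A(W)$ for the set of vertices of degree $3$ in $W$. A \emph{handle} of $W$ is a $V(W)$-path whose ends are nails of degree $2$ in the first or last column. We call $W$ a \emph{$k$-wall} if the length of every segment is divisible by $k$.

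\begin{theorem}[Robertson and Seymour \cite{RS}; Thomassen \cite{T88}]\label{thm:wall}
For every $c$, every graph of sufficiently large tree-width contains a $k$-wall of order at least $c$.
\end{theorem}

\begin{theorem}[Wollan \cite{Wol}]\label{thm:wollan}
Let $A\subseteq V(G)$ and let $n,q$ be positive integers. Either $G$ has $n$ disjoint $A$-paths of length not divisible by $q$, or some set of at most $50n^4$ vertices meets all such paths.
\end{theorem}

The next statement specializes two lemmas of \cite{GHKKO} to path lengths. The first is restated as Lemma~4.7 in \cite{GHKOY}. There $W'$ consists of consecutive columns of $W$, and the old handles are extended along rows. In a $k$-wall this preserves their lengths modulo $k$.

\begin{theorem}[Gollin, Hendrey, Kawarabayashi, Kwon and Oum \cite{GHKKO}]\label{thm:handles}
There is a function $f$ with the following property. Let $n,c\geq1$ and $j\geq0$, let $q$ divide $k$, and let $W$ be a $k$-wall in $G$ whose order is sufficiently large in terms of $n$, $c$ and $j$.
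\begin{itemize}
\item[(1)] Let $\mathcal P_1,\dots,\mathcal P_j$ be sets of $4n$ handles of $W$, all these handles being pairwise disjoint. Suppose that $G$ has $f(n)$ disjoint $A(W)$-paths of length not divisible by $q$. Then there are a $k$-wall $W'\subseteq W$ of order at least $c$ and sets $\mathcal Q_1,\dots,\mathcal Q_{j+1}$ of $n$ handles of $W'$, all these handles being pairwise disjoint, such that each member of $\mathcal Q_i$ with $i\leq j$ has the same length modulo $k$ as a member of $\mathcal P_i$, and no member of $\mathcal Q_{j+1}$ has length divisible by $q$.
\item[(2)] For every set $\mathcal P$ of at most $n$ disjoint handles of $W$, some cycle in $W\cup\bigcup\mathcal P$ contains all members of $\mathcal P$.
\end{itemize}
\end{theorem}

The following lemma is a form of Tutte's rerouting argument for non-separating paths~\cite{Tut}. A vertex $v$ of a path $P$ \emph{sees} a set $O$ if some path from $v$ to $O$ meets $P$ only in $v$.

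\begin{lemma}\label{lem:tutte}
Let $X,X',O$ be disjoint vertex sets in a graph $H$ such that $H-O$ has an $(X,X')$-path. Suppose that for any two vertices $x,y$, every component of $H-\{x,y\}$ meets $X\cup X'\cup O$. Then $H-O$ has an $(X,X')$-path on which the vertices that see $O$ are consecutive.
\end{lemma}

\begin{proof}
Choose an $(X,X')$-path $P$ in $H-O$ so that the union $D$ of the components of $H-V(P)$ meeting $O$ is as large as possible. A vertex of $P$ sees $O$ exactly when it has a neighbor in $D$. Suppose that $x$ and $y$ see $O$, that $x$ precedes $y$, and that the interior of $P[x,y]$ is nonempty and has no vertex seeing $O$.

By assumption, $H-\{x,y\}$ has a path $Q$ from an internal vertex $v$ of $P[x,y]$ to a vertex $w\in(V(P)\cup X\cup X'\cup O)\setminus V(P[x,y])$, with no internal vertex in $V(P)\cup X\cup X'\cup O$. Since $v$ does not see $O$, the path $Q$ avoids $D$. By symmetry we may assume that $w$ follows $y$ on $P$ or lies in $X'$. Follow $P$ up to $v$, then $Q$, and then the rest of $P$ if $w\in V(P)$. This is an $(X,X')$-path avoiding $D\cup\{y\}$. As $y$ has a neighbor in $D$, it contradicts the choice of $P$.
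\end{proof}

We close the section with two facts on sumsets. The first is Ruzsa's triangle inequality.

\begin{lemma}\label{lem:sum}
Let $B$ be a nonempty subset of $\Z_k$.
\begin{itemize}
\item[(1)] For all $U,V\subseteq\Z_k$ we have $|B|\,|U-V|\leq|B+U|\,|B+V|$.
\item[(2)] Suppose that $B$ contains at most half of each coset of a subgroup $\Gamma$. Then there is $g\in\Gamma$ such that, whenever $x-y=g$, one of $B+\{0,x\}$ and $B+\{0,y\}$ has at least $5|B|/4$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write each $d\in U-V$ as $u_d-v_d$ with $u_d\in U$ and $v_d\in V$. The map $(b,d)\mapsto(b+u_d,b+v_d)$ is injective.

(2) Put $\partial(x)=|(B+x)\setminus B|$. Then $\partial(x-y)\leq\partial(x)+\partial(y)$. The average of $|(B+g)\cap B|$ over $g\in\Gamma$ equals $\sum_C|B\cap C|^2/|\Gamma|\leq|B|/2$, where $C$ runs over the cosets. Hence some $g\in\Gamma$ has $\partial(g)\geq|B|/2$. If $x-y=g$, then $\partial(x)$ or $\partial(y)$ is at least $|B|/4$.
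\end{proof}

\section{Combs}\label{sec:combs}

Let $Z\subseteq V(G)$ and let $R$ be a path in $G-Z$ with a fixed direction. A \emph{tooth} at $v\in V(R)$ is a path from $v$ to a vertex of $Z$, its \emph{tip}, with no internal vertex in $V(R)\cup Z$. For $Y\subseteq Z$, a \emph{$Y$-comb} consists of
\begin{itemize}
\item a subpath $p_0p_1\dots p_{2k-1}$ of $R$, numbered in the direction of $R$;
\item a set $I\subseteq\{0\}\cup\{1,3,\dots,2k-1\}$ that contains $0$ and $1$ and has at least $2k/3$ odd elements;
\item for each $i\in I$, a tooth at $p_i$ with tip in $Z\setminus Y$.
\end{itemize}
Teeth of the same comb may intersect.

A \emph{$t$-system} on $(Z,R)$ consists of disjoint subpaths of $R$, each carrying one $Y$-comb for every $Y\subseteq Z$ with $|Y|\leq t$, such that all the combs are pairwise disjoint outside $Z$. One of these subpaths together with its teeth, with the tips removed, is a \emph{unit}. The units are disjoint connected subgraphs of $G-Z$. To construct a $t$-system, it is enough to place along one path a $Y_1$-comb, a $Y_2$-comb, and so on, pairwise disjoint outside $Z$, for a prescribed sequence of sets $Y_j\subseteq Z$ of size at most $t$.

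\begin{theorem}\label{thm:structure}
For every $t\geq0$ and every function $M$ there is an integer $L$ such that every $(t+20)$-connected graph with a path of length at least $L$ is $k$-full or has a $t$-system on some $(Z,R)$ with at least $M(|Z|)$ units.
\end{theorem}

We begin with large tree-width. The division into many non-zero paths and a small hitting set is standard for group-labelled graphs; see \cite{GHKKO,TY}.

\begin{lemma}\label{lem:wall}
There is an integer $b=b(k)$ such that, for all $t$ and $N$, every $(t+3)$-connected graph $G$ of sufficiently large tree-width is $k$-full or has a $t$-system with $N$ units and $|Z|\leq b$.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m$ be the odd prime divisors of $k$, together with $4$ if $4$ divides $k$. Take a very large $k$-wall by Theorem~\ref{thm:wall}. For $i=1,\dots,m$, try to apply Theorem~\ref{thm:handles}(1) to the current wall with $j=i-1$, $q=q_i$ and $n=4^{m-i}k^2$. The order of the first wall can be chosen so that all later walls are as large as needed.

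Suppose that all $m$ applications succeed. For each $i$, the last wall has $k$ handles of a common length $g_i$ modulo $k$ with $q_i\nmid g_i$, and all these handles are disjoint. By Theorem~\ref{thm:handles}(2), every element of the subgroup of $\Z_k$ generated by $g_1,\dots,g_m$ is the residue of a cycle. This subgroup is $d\Z_k$ for a divisor $d$ of $k$ that no $q_i$ divides. So $d\leq2$ and $G$ is $k$-full.

Otherwise, Theorem~\ref{thm:wollan} gives a large $k$-wall $W$, a number $q\in\{q_1,\dots,q_m\}$ and a set $Z$ of size bounded in terms of $k$ such that, with $A=A(W)$,
\begin{equation}\label{eq:zero}
\text{every $A$-path in $G-Z$ has length divisible by $q$.}
\end{equation}
Choose two consecutive rows, neither the first nor the last, which together with the segments between them avoid $Z$. Let $R$ and $R'$ be their subpaths from the second nail to the penultimate one. Let $S$ be the union of $R$, $R'$ and the segments joining them. The segments of $S$ are $A$-paths, and any two of them share at most one end.

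We replace segments of $R\cup R'$, other than the first and last ones, one at a time, keeping the names $R$, $R'$ and $S$. Let $e$ be such a segment with ends $a,a'$, and let $Y\subseteq Z$ with $|Y|\leq t$ be given. Apply Lemma~\ref{lem:tutte} to the $3$-connected graph $G-Y$ with $X=\{a\}$, $X'=\{a'\}$ and
\[
O=(Z\cup A\cup V(S))\setminus(V(e)\cup Y).
\]
Replace $e$ by the resulting path $P$. It is an $A$-path in $G-Z$, so $q$ divides $|P|$. Both $a$ and $a'$ have neighbors in $O$, so every vertex of $P$ sees $O$. Call a vertex of $P$ \emph{free} if its distance $i$ from $a$ along $P$ satisfies $q\nmid2i$. Free vertices are internal vertices of $P$.

\setcounter{claim}{0}
\begin{claim}
No path in $G-Z$ goes from a free vertex $v$ to $(A\cup V(S))\setminus V(P)$ and meets $P$ only in $v$.
\end{claim}

\begin{proof}
Suppose there is such a path, and take a shortest one. If it ends inside another segment, extend it along that segment to an end other than $a,a'$. We get a path $T$ from $v$ to $A\setminus\{a,a'\}$ for which $P[a,v]\cup T$ and $P[v,a']\cup T$ are $A$-paths in $G-Z$. By \eqref{eq:zero}, $q$ divides both $i+|T|$ and $|P|-i+|T|$. Hence $q$ divides $2i$, a contradiction.
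\end{proof}

It follows that each free vertex has a path to $Z\setminus Y$ whose interior is empty or lies in a component of $G-Z-V(P)$ disjoint from $A\cup V(S)$. Call the components used in this way the \emph{pockets} of $P$. If $P'$ is a later replacement path, then $P'-V(P)$ is connected, avoids $Z$ and meets $A$. So $P'$ avoids the pockets of $P$. At the end, therefore, each pocket of $P$ is a component of $G-Z-V(S)$ that has a neighbor inside $P$ and no neighbor in $S-V(P)$. Hence pockets of different segments are disjoint.

To place a $Y$-comb, choose a nail $p_0$ of $R$ joined by a segment $e_0$ to a nail $p'$ of $R'$. Every second nail of $R$ is of this kind. Replace, using the set $Y$, the $2k$ segments of $R$ after $p_0$ and the segment of $R'$ after $p'$. Let $p_0p_1\dots p_{2k-1}$ be the subpath of the new $R$ starting at $p_0$. All segments have length divisible by $q$, so $p_i$ is free whenever $q\nmid2i$. This holds for $i=1$. It holds for all odd $i<2k$ if $q=4$, and for $(1-1/q)k\geq2k/3$ of them if $q$ is odd. For the tooth at $p_0$, follow $e_0$, then the edge of $R'$ after $p'$, and then the path to $Z\setminus Y$ from the free vertex so reached. Doing this in well separated parts of $S$ gives the required system.
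\end{proof}

For bounded tree-width we use a linear decomposition of the kind introduced for large highly connected graphs in \cite{BKMM,KNTW}. A \emph{chain} of length $n$ in $G$ consists of a set $Z\subseteq V(G)$, connected subgraphs $K_1,\dots,K_n$ of $G-Z$ called \emph{slabs}, and disjoint sets $X_1,\dots,X_{n+1}$ of a common size $r\geq1$. With $K[i,j]=K_i\cup\dots\cup K_j$, we require:
\begin{itemize}
\item[(C1)] $V(K_i)\cap V(K_{i+1})=X_{i+1}$, and $K_i,K_j$ are disjoint if $|i-j|\geq2$;
\item[(C2)] $K_i$ contains $r$ disjoint $(X_i,X_{i+1})$-paths;
\item[(C3)] every edge of $G-Z$ with an end in $V(K[i,j])\setminus(X_i\cup X_{j+1})$ belongs to $K[i,j]$;
\item[(C4)] every vertex of $Z$ has a neighbor in every slab.
\end{itemize}
The paths in (C2) combine into $r$ disjoint paths, the \emph{rails}. We call $X_i$ and $X_{j+1}$ the \emph{end sets} of $K[i,j]$.

\begin{lemma}\label{lem:chain}
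For all $w$ and $n$, every connected graph $G$ of tree-width less than $w$ with a sufficiently long path has a chain of length $n$ with $r+|Z|\leq w$.
\end{lemma}

\begin{proof}
A \emph{$d$-sequence} is a sequence $D_1\supsetneq D_2\supsetneq\cdots$ of connected sets with $|N(D_i)|\leq d$ for all $i$.

We first find a long $w$-sequence. Root a tree-decomposition with bags of size at most $w$. For a connected set $D$, the nodes whose bags meet $D$ form a subtree. Let $\tau(D)$ be its root, and choose $v(D)\in D$ in the bag of $\tau(D)$. Put $D_1=V(G)$, and let $D_{i+1}$ be a component of $G[D_i]-v(D_i)$ containing a longest path of that graph. Each step at most halves the length of a longest path, up to an additive constant, so the sequence is long. A vertex of $N(D_i)$ equals $v(D_j)$ for some $j<i$. It lies in a bag meeting $D_i$ and in the bag of $\tau(D_j)$, which is $\tau(D_i)$ or an ancestor of it. So it lies in the bag of $\tau(D_i)$, and $|N(D_i)|\leq w$.

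Let $m$ be large in terms of $w$ and $n$. Let $d\leq w$ be least such that there is a $d$-sequence with $2m^d$ terms. As $G$ is connected, $d\geq1$. Split this sequence into $2m^{d-1}$ runs of $m$ consecutive terms. By the minimality of $d$, some run, renamed $D_1,\dots,D_m$, satisfies
\begin{equation}\label{eq:linked}
|N(D)|\geq d\quad\text{for every connected $D$ with }D_m\subseteq D\subseteq D_1.
\end{equation}
Put $S_i=N(D_i)$, so that $|S_i|=d$.

The graph $G[(D_1\cup S_1)\setminus D_m]$ has $d$ disjoint $(S_1,S_m)$-paths, possibly trivial. Otherwise Menger's theorem gives a separating set $T$ with $|T|<d$, and the component of $G-T$ containing $D_m$ violates \eqref{eq:linked}. Each $S_i$ separates $S_1$ from $S_m$, so each of these paths meets $S_i$ exactly once. The part after this vertex lies in $D_i$, and the part before it lies outside $D_i$.

Color each pair $i<j$ by the set of paths that meet $S_i$ and $S_j$ in the same vertex. By Ramsey's theorem we may pass to a long subsequence in which $S_i\cap S_j$ is one set $Z'$ for all $i<j$. We have $Z'\neq S_i$, since otherwise $D_i$ and $D_j$ would be the same component of $G-Z'$. Discard the paths meeting $Z'$, and fix one remaining path $P$.

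For $i<j$, let $K(i,j)$ be the component of $G[(D_i\cup S_i)\setminus(D_j\cup Z')]$ containing the part of $P$ between $S_i$ and $S_j$. Color the pair by the set of remaining paths that meet $K(i,j)$ and the set of vertices of $Z'$ with a neighbor in $K(i,j)$. Pass to a monochromatic subsequence with $n+1$ terms. Let $Z$ be the second set of its color, and put $K_i=K(i,i+1)$. Let $X_i$ consist of the vertices of $S_i$ on the paths in the first set.

Properties (C2) and (C4) hold by construction. Property (C1) holds because $S_j\setminus Z'\subseteq D_i$ for $i<j$. A vertex of $K_i$ outside $X_i\cup X_{i+1}$ has all its neighbors in $(D_i\cup S_i)\setminus D_{i+1}$. For $i<n$, a vertex of $X_{i+1}$ has all its neighbors in $(D_i\cup S_i)\setminus D_{i+2}$. These two facts give (C3).
\end{proof}

When $Z$ is small we find a cycle that can be lengthened slightly in many independent places, as in the wiggly necklaces of \cite{LM21}.

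\begin{lemma}\label{lem:few}
If $G$ has a chain whose length is sufficiently large in terms of $k$ and $r$, and $G-Z$ is $20$-connected, then $G$ is $k$-full.
\end{lemma}

\begin{proof}
The set $X_2\cup X_4$ separates $X_3$ from $X_1$ in $G-Z$, so $r\geq10$. Choose many \emph{groups}, each the union of $15$ consecutive slabs, with three unused slabs before and after each group.

Fix a group $F$ and let $F_0$ be the union of its middle three slabs. As $|V(F_0)|\geq4r$, at least half of the vertices of $F_0$ lie outside its end sets. By (C3), $e(F_0)\geq5|V(F_0)|$. An edge meets at most two rails, so some two rails $P,Q$ together meet at most $4e(F_0)/r\leq2e(F_0)/5$ edges of $F_0$. Hence $F_0-V(P\cup Q)$ has at least $3|V(F_0)|$ edges and contains a connected subgraph of minimum degree at least $3$. Let $D$ be an end block of this subgraph, or the whole subgraph if it is $2$-connected. Theorem~\ref{thm:COY} applies to $D$.

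We show that $F$ has three disjoint paths from $D$ to $P\cup Q$. Otherwise some set $T$ with $|T|\leq2$ separates them in $F$. Let $C$ be a component of $F-T$ meeting $D$, so that $C$ avoids $P\cup Q$. Since $G-Z-T$ is connected, (C3) shows that $C$ meets an end set of $F$. By (C1), it meets all six slabs on one side of $F_0$. Three of these slabs are pairwise disjoint, so one of them avoids $T$ and lies in $C$. But this slab meets $P$, a contradiction.

Two of the three paths end on the same rail. Using them and Theorem~\ref{thm:COY}, we can reroute that rail inside $F$ in two ways, both avoiding the other rail, whose lengths differ by $1$ or $2$.

Some pair $\{P,Q\}$ is chosen in $4k$ groups. Make the shorter rerouting in each of them. Slabs are connected, so there are three paths from $P$ to $Q$ disjoint from all groups: one before these $4k$ groups, one after the first $2k$ of them and before the rest, and one after all of them. With the rerouted rails they form a $\varTheta$-graph. It contains an even cycle, and this cycle passes through at least $2k$ reroutings. For some $\delta\in\{1,2\}$, at least $k$ of these can be independently lengthened by $\delta$. This gives all even residues modulo $k$.
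\end{proof}

\begin{lemma}\label{lem:many}
Let $G$ be $(t+3)$-connected. If $G$ has a chain with $|Z|>t$ whose length is sufficiently large in terms of $k$, $N$ and $|Z|$, then $G$ has a $t$-system on some $(Z,R)$ with $N$ units.
\end{lemma}

\begin{proof}
Let $Y\subseteq Z$ with $|Y|\leq t$, and put $O=Z\setminus Y\neq\emptyset$. Let $F=K[i,i+2k]$, with end sets $X$ and $X'$. Form $H$ from $F$ by adding $O$ and all edges between $O$ and $F$. Since $G-Y$ is $3$-connected, (C3) shows that Lemma~\ref{lem:tutte} applies to $H$. Let $P$ be the resulting path.

The first and last slabs of $F$ are connected, meet $P$, and have neighbors in $O$. So each contains a vertex of $P$ that sees $O$. The subpath between these two vertices meets $X_{i+1},\dots,X_{i+2k}$, and all its vertices see $O$. Thus $P$ carries a $Y$-comb that lies in $F$ apart from its tips.

Do this for each prescribed set $Y$, leaving three slabs between consecutive graphs $F$. Join the end of one path $P$ to the start of the next by a rail in the first of these slabs, a path in the second, and a rail in the third. Such a connection meets the graphs $F$ only in its ends. This gives the path $R$.
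\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:structure}]
Let $b$ be as in Lemma~\ref{lem:wall}. Apply that lemma with $N=\max_{j\leq b}M(j)$, and let $w$ be the tree-width it requires. If the graph has smaller tree-width and $L$ is large, Lemma~\ref{lem:chain} gives a chain with $r+|Z|\leq w$ that is as long as we wish. Use Lemma~\ref{lem:few} if $|Z|\leq t$, and Lemma~\ref{lem:many} if $|Z|>t$.
\end{proof}

\section{Cycles of all even lengths modulo $k$}\label{sec:even}

The \emph{type} of a unit records, for each $Y$, the index set $I_Y$ of its $Y$-comb and the tip of each tooth. The number of types is bounded in terms of $k$ and $|Z|$. Keep only the units of the most frequent type, and extend them along $R$ so that their subpaths partition a subpath of $R$. We call the resulting system \emph{uniform}, and its tips \emph{apexes}. Every apex has a neighbor in every unit. There are more than $t$ apexes, because each $Y$-comb has a tip outside $Y$.

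\begin{lemma}\label{lem:additive}
Let $t=2s+4u+6$. If a $2$-connected graph $G$ has a uniform $t$-system whose number of units is sufficiently large in terms of $k$ and $|Z|$, then $G$ is $k$-full.
\end{lemma}

\begin{proof}
Let $Z^*$ be the set of apexes and let $F_1,F_2,\dots$ be the units in order. We first deal with parity.

\setcounter{claim}{0}
\begin{claim}\label{cl:parity}
If $G$ is not bipartite, there are two $Z^*$-paths with the same ends and lengths of different parity, whose union meets at most three units.
\end{claim}

\begin{proof}
Let $T_j$ be a spanning tree of $F_j$ with every apex attached as a leaf. Let $\varphi\colon V(T_1)\to\Z_2$ be a proper coloring of $T_1$. Call a $Z^*$-path with ends $z,z'$ \emph{bad} if its length differs from $\varphi(z)+\varphi(z')$ modulo $2$. Any two vertices of a $2$-connected non-bipartite graph are joined by paths of both parities. Splitting such paths between two apexes into $Z^*$-paths shows that a bad path exists. Choose a bad path $Q$ with as few edges outside $\bigcup_jT_j$ as possible.

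Suppose that $Q$ meets three units. Then it meets a unit $F_j$ that contains neither the first nor the last of the vertices of $Q$ lying in units. From an apex not on $Q$, follow $T_j$ towards $V(Q)\cap V(F_j)$ until the first vertex $x$ of $Q$. Continuing from $x$ along $Q$ in either direction gives two $Z^*$-paths, and one of them is bad. On each side of $x$, the path $Q$ reaches another unit without passing through an apex, and so uses an edge outside $\bigcup_jT_j$. This contradicts the choice of $Q$.

So $Q$ meets at most two units. Take $Q$ and the path of $T_1$ between its ends.
\end{proof}

If $G$ is not bipartite, discard these units and keep a longest run of consecutive remaining ones.

\begin{claim}\label{cl:step}
Let $|Y|\leq t$ and $\emptyset\neq J\subseteq I_Y$. Let $S$ be the set of tips of the teeth of the $Y$-comb indexed by $J$, and let $z\in Z^*\setminus S$ and $z'\in S$. Given $|Z|+3$ consecutive units, there are integers $\alpha,\beta$ and $a_i$ $(i\in J)$ such that for every $i\in J$ there are $(z,z')$-paths of lengths
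\[
\alpha+a_i+i\qquad\text{and}\qquad\beta+a_i-i
\]
whose internal vertices lie in $S$ and these units.
\end{claim}

\begin{proof}
Let $F_j,F_{j+1},F_{j+2}$ be the first three of the units. Join each vertex of $S\setminus\{z'\}$ to $z'$ through a separate one of the others. Consider the $Y$-comb of $F_{j+1}$. Its tooth at $p_i$, followed if necessary by one of these connections, is a path from $p_i$ to $z'$. Let $a_i$ be its length.

Fix a path from $z$ through $F_j$ to the first vertex of $R$ in $F_{j+1}$. Continuing forwards along $R$ to $p_i$, and then to $z'$, gives length $\alpha+a_i+i$ with $\alpha$ independent of $i$. Likewise fix a path from $z$ through $F_{j+2}$ to the last vertex of $R$ in $F_{j+1}$. Continuing backwards along $R$ gives length $\beta+a_i-i$.
\end{proof}

We now build cycles in steps. We maintain a set of \emph{used} apexes, a \emph{current} apex among them, and a list of \emph{recorded} sets of integers. If $G$ is bipartite, start with one used apex $z_0$, which is current. Otherwise let $z_0,z_1$ be the ends of the paths in Claim~\ref{cl:parity}. Declare both used, make $z_1$ current, and record the set of the two lengths.

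A \emph{step} applies Claim~\ref{cl:step} to fresh units, with $z$ the current apex and with all of $S$ unused. It records one of the sets
\[
U=\{a_i+i:i\in J\},\qquad V=\{a_i-i:i\in J\}.
\]
Then all of $S$ becomes used and $z'$ becomes current. After the last step, we join the current apex to $z_0$ through a fresh unit. Arbitrary choices of paths in the different steps combine into a cycle. Hence
\begin{equation}\label{eq:sum}
\text{the cycle lengths of $G$ include a translate of the sum of all recorded sets.}
\end{equation}

Begin with two steps in which $Y$ is the set of used apexes and $J=\{0,1\}$. In each, the integers $a_1-a_0+1$ and $a_1-a_0-1$ are not both divisible by $4$. So we can record a pair of integers that are incongruent modulo $4$. The sum of two such pairs contains two integers whose difference is $2$ modulo $4$. At most six apexes are now used.

We continue with at most $2s$ \emph{large} steps and at most $2u$ \emph{small} steps. Put $\eta=1/(24(s+u))$.

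\begin{claim}\label{cl:supply}
These steps can be made in any order, with $J$ consisting of odd indices, so that
\begin{itemize}
\item[(1)] in a large step, $|J|\geq\eta k$;
\item[(2)] in a small step, for any $g\in4\Z_k$ chosen just before the step, $J=\{i,i'\}$ with $2(i-i')\equiv g\pmod k$.
\end{itemize}
\end{claim}

\begin{proof}
For a given $Y$, the \emph{load} of an apex is the number of odd indices in $I_Y$ whose tooth ends there. Before each step, unless $Y$ has been frozen, let $Y$ be the set of used apexes. If all loads for this $Y$ are less than $\eta k$, \emph{freeze} $Y$ for this and all later steps. Call an odd index of $I_Y$ \emph{available} if its tip is unused.

Suppose that more than $k/2$ indices are available. Written as $2j+1$, they give more than half of the elements $j\in\Z_k$, so every element of $\Z_k$ is a difference of two such $j$. Hence a small step is possible for every $g\in4\Z_k$. It uses at most two new apexes.

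While $Y$ is not frozen, at least $2k/3$ indices are available. A large step can then use all odd indices of one apex of load at least $\eta k$. So the number of used apexes stays at most $6+2s+4u=t$, and the required $Y$-combs exist.

Once $Y$ is frozen, a large step collects unused apexes one by one until their total load reaches $\eta k$, and takes all their odd indices. Each step, large or small, then makes fewer than $2\eta k$ indices unavailable. The number of available indices therefore stays above
\[
\frac{2k}{3}-2(s+u)\cdot2\eta k=\frac k2,
\]
and both kinds of step remain possible.
\end{proof}

Divide the steps into two rounds. Within a round, let $B\subseteq\Z_k$ be the sum of the sets recorded in that round, so that initially $B=\{0\}$. In each step, record whichever of $U$ and $V$ makes $B$ larger.

A round starts with $s$ large steps. In each, $U-V$ contains $2i$ for all $i\in J$. Multiplication by $4$ is at most four-to-one on $\Z_k$, so $U-V$ has at least $\mu=\eta k/4$ residues. By Lemma~\ref{lem:sum}(1), the new size of $B$ is at least $\sqrt{\mu|B|}$. Since $\mu\leq k\leq2^{2^s}$, after these steps
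\[
|B|\geq\mu^{1-2^{-s}}\geq\frac\mu2=\frac{\eta k}{8}.
\]
Now make small steps as long as $B$ contains at most half of every coset of $4\Z_k$. Choose $g$ by Lemma~\ref{lem:sum}(2). The sets $U$ and $V$ are translates of $\{0,x\}$ and $\{0,y\}$, where
\[
x=a_i-a_{i'}+(i-i'),\qquad y=a_i-a_{i'}-(i-i').
\]
As $x-y\equiv g\pmod k$, each step multiplies $|B|$ by at least $5/4$. The choice of $u$ gives $(5/4)^u\eta k/8>k/2$. So the round ends after at most $u$ small steps, with $B$ containing more than half of some coset of $4\Z_k$.

The sum of the sets $B$ from the two rounds thus contains a whole coset of $4\Z_k$. Adding the two initial pairs gives a whole coset of $2\Z_k$. If $G$ is not bipartite, adding the set from Claim~\ref{cl:parity} gives all of $\Z_k$. If $G$ is bipartite, all its cycles are even, so the coset of cycle lengths supplied by \eqref{eq:sum} is $2\Z_k$ itself. In both cases $G$ is $k$-full.
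\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We have $\kappa(k)=t+20$ for $t=2s+4u+6$. Let $M(|Z|)$ be the number of possible types times the number of units required in Lemma~\ref{lem:additive}. By Theorem~\ref{thm:structure}, a $\kappa(k)$-connected graph of sufficiently large circumference is $k$-full or has a $t$-system with $M(|Z|)$ units. In the second case, pass to a uniform system and apply Lemma~\ref{lem:additive}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:K3m}]
Apply Theorem~\ref{thm:structure} with $t=2$. If the graph is not $k$-full, we obtain a uniform $2$-system with at least $m$ units. Fix three apexes. Each unit is connected and contains a neighbor of each of them, so it supplies a subdivision of $K_{1,3}$ with these apexes as leaves. Together, $m$ of these form a subdivision of $K_{3,m}$.
\end{proof}

\section{$2$-connected graphs of linear minimum degree}\label{sec:example}

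\begin{proof}[\bf Proof of Theorem \ref{thm:example}]
Put $d=\lfloor k/100\rfloor$, $\lambda=k/21$ and $A=\{0,1,3\}\subseteq\Z_7$. Since $A\cap(A+1)\cap(A+3)=\emptyset$, for every $x\in\Z_7$ there is $a\in A$ with $x-a\notin A$.

For each positive integer $i$, choose an integer $n_i$ with $|2i-\lambda n_i|\leq\lambda/2$. Then choose an integer $m_i$ with $i<\lambda m_i\leq i+7\lambda$ such that, modulo $7$, we have $m_i\in A$ and $n_i-m_i\notin A$. Set $h_i=\lceil\lambda m_i\rceil-i$. Then $1\leq h_i<k/3+1$, and
\begin{equation}\label{eq:h}
|(i+h_i)-\lambda m_i|<1,\qquad|(i-h_i)-\lambda(n_i-m_i)|<\lambda/2+1.
\end{equation}

Take a path $p_1\dots p_n$. At each $p_i$ attach a complete $d$-ary tree of depth $h_i$ with root $p_i$. Add a vertex $z$. For every leaf $x$ of these trees, add a copy of $K_{d+1}$ on $x$, $z$ and $d-1$ new vertices. The resulting graph $G$ has minimum degree at least $d$ and circumference at least $n$. It is $2$-connected: $G-z$ is connected, and after deleting any other vertex, every remaining vertex reaches $z$ directly or by descending in its tree.

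A cycle inside one of the cliques has length at most $d+1<k$. Any other cycle $C$ consists of the tree path between two leaves and of two paths to $z$ inside their cliques, whose total length $e$ satisfies $2\leq e\leq2d$. If both leaves lie below the same $p_i$, then $|C|\leq2h_i+2d<k$. If they lie below $p_i$ and $p_j$ with $i<j$, then
\[
|C|=(j+h_j)-(i-h_i)+e.
\]
The integer $w=m_j-(n_i-m_i)$ is not divisible by $7$. By \eqref{eq:h} and $k\geq600$, the distance between $|C|$ and $\lambda w$ is less than $\lambda/2+2+2d\leq\lambda$. Every multiple of $k=21\lambda$ is at distance at least $\lambda$ from $\lambda w$. Hence $k$ does not divide $|C|$.
\end{proof}

\end{document}
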